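\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in,right=1.2in,top=1.4in,bottom=1.4in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\ob}{ob}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\newcommand{\cl}[1]{\lceil#1\rceil}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Mori Dream Spaces from Weighted Blow-ups]{Mori Dream Spaces from Weighted Blow-ups of Toric Surfaces and $\CC^*$-Surfaces}
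\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We take a rational $\CC^*$-surface of Picard number one, for instance a weighted projective plane, and blow up a general point with weights $p\leq q$, where $q$ is the weight of the equation of the orbit. Whenever the strict transform of the orbit closure has non-positive self-intersection, we decide if the blow-up is a Mori Dream Space: this happens exactly when $q/p$ is at least an explicit combinatorial threshold. The special case of ordinary blow-ups of toric surfaces contains the criteria of He and his conjecture, which was proved by Inagawa and Kurano. Our proof is independent of theirs.
\end{abstract}
\maketitle

\section{Introduction}

A normal $\Q$-factorial projective surface $X$ with $\Pic(X)_\Q=N^1(X)_\Q$ is a Mori Dream Space (MDS) if its nef cone is spanned by finitely many semiample classes. By Hu and Keel \cite{HK}, this is equivalent to the finite generation of a Cox ring of $X$.

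The property can be lost by blowing up a single point. For the blow-up of a weighted projective plane at a general point, Cutkosky \cite{Cut} related it to the existence of two disjoint curves, and Goto, Nishida and Watanabe \cite{GNW} found the first cases where it fails. These cases, and the further ones of Gonz\'alez and Karu \cite{GK}, were used to show that $\overline M_{0,n}$ is not a MDS for large $n$ \cite{CT,GK}. In the examples of \cite{GK}, the closure of a one-parameter subgroup becomes a negative curve on the blow-up. Such a curve is an orbit closure of a $\CC^*$-action, which suggests the following.

\vskip 1em
\noindent{\bf Question:} Let $S$ be a rational $\CC^*$-surface of Picard number one. Let $X$ be a weighted blow-up of $S$ at a general point, such that the orbit closure through the point becomes a curve $C$ with $C^2\leq 0$. When is $X$ a MDS?
\vskip 1em

Previous work concerns the case where $S$ is toric and the blow-up is the ordinary one. Then $S$ is given by three slopes $s_1<s_2<s_3$, and $C^2=w-1$, where $w$ is their width. For $w<1$, He \cite{He} introduced the minimal degree $d'$ of the slopes. He proved that $X$ is a MDS if there is no positive minimal degree, and that it is not a MDS if $1\leq d'\leq 9$ and $d's_2\notin\Z$. He conjectured that the bound on $d'$ is superfluous. Kurano and Nishida \cite{KN} reduced the problem to one linear system and proved the sufficiency of a condition on lattice points, now called EMU after Ebina, Matsuura and Uchisawa. Inagawa and Kurano \cite[Thm.~1.2, Rem.~1.3]{IK} showed that EMU is also necessary. This proves He's conjecture, and it is the closest result to ours. Kurano \cite{Kur} gave criteria which also apply when $w=1$. In another direction, Altmann, Haase, K\"uronya, Schaller and Walter \cite{AHKSW} decided finite generation for flag valuations along one-parameter subgroups of toric surfaces. These are limits of weighted blow-ups as the ratio of the weights tends to infinity.

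In this paper we answer the Question for all rational $\CC^*$-surfaces of Picard number one and all weights $p\leq q$, where $q$ is the weight of the equation of the orbit (Theorem \ref{main}, Remark \ref{parabolic}). The surface may have any number of multiple orbits and any width $w$, since the hypothesis $w<1$ becomes $w\leq q/p$. As applications we find the sharp analogue of He's bound $w\leq 1/2$ (Corollary \ref{width}) and a criterion for irrational weights (Corollary \ref{irr}). Two new phenomena occur: a plane as simple as $\PP(1,2,5)$ gives non-examples (Example \ref{ex125}), and on a non-toric surface the answer can change along special orbits (Example \ref{jump}).

The proof turns a curve disjoint from $C$ into a solution of a Hermite interpolation problem, by taking power sums of its branches. The first obstruction to this problem is linear in the data. We move the point towards a multiple orbit, where the obstruction becomes a linear form in two variables, and we determine the kernel of this form with two auxiliary curves. The linearization is an explicit counterpart of the idea in \cite{IK} of trivializing a line bundle on the thickenings of $C$.

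\tableofcontents

\section{Main Results}\label{results}

\noindent{\bf Notations and Settings.} The ground field is $\CC$. Fix distinct points $a_1,\dots,a_r\in\CC$, with $r\geq1$, and rational numbers $\sigma_1,\dots,\sigma_r$. Put $s_2=\sum_j\sigma_j$, and fix rational numbers $s_1<s_2<s_3$. Let $u$ be the least common denominator of the $\sigma_j$. The {\em width} is
\[w=\frac1{s_2-s_1}+\frac1{s_3-s_2}.\]
For $i\in\Z$ put
\[
f_i=\prod_j(y-a_j)^{\cl{i\sigma_j}},\qquad
\delta_i=\begin{cases}\fl{is_3}-\sum_j\cl{i\sigma_j}&\text{if } i\geq0,\\
\fl{is_1}-\sum_j\cl{i\sigma_j}&\text{if } i\leq0,\end{cases}\qquad
A_i=f_i\cdot\CC[y]_{\leq\delta_i}.
\]
Here $A_i=0$ if $\delta_i<0$. If $i$ and $i'$ have the same sign, then $\delta_{i+i'}\geq\delta_i+\delta_{i'}$ and $A_iA_{i'}\subseteq A_{i+i'}$. For a multiple $n\geq0$ of $u$ we have $f_nf_{i-n}=f_i$, and we define
\[
R_n=\bigoplus_{i=0}^n x^i\,(A_i\cap f_nA_{i-n})
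=\bigoplus_{i=0}^n x^if_i\cdot\CC[y]_{\leq\min(\delta_i,\delta_{i-n})},
\qquad S=\Proj\bigoplus_n R_n .
\]
The group $\CC^*$ acts on $S$ by scaling $x$. In this way we get exactly the normal $\Q$-factorial projective rational $\CC^*$-surfaces of Picard number one without a curve of fixed points (see Section \ref{interp}). The case with such a curve is much easier (Remark \ref{parabolic}).

If $r=1$ and $a_1=0$, the monomials of $R_n$ are the lattice points of the triangle with slopes $s_1,s_2,s_3$ whose lower side joins $(0,0)$ to $(n,ns_2)$. So $S$ is then the toric surface studied in \cite{He}.

Let $P$ be the point $(x,y)=(1,y_0)$, where $y_0\in\CC\setminus\{a_1,\dots,a_r\}$. For a real number $\theta\geq1$, let $v$ be the monomial valuation at $P$ with
\[v(x-1)=1,\qquad v(y-y_0)=\theta.\]
If $\theta=q/p$ is rational and in lowest terms, we let $X$ be the weighted blow-up of $S$ at $P$ with weights $(p,q)$ in these coordinates. Thus $\theta=1$ gives the ordinary blow-up. Let $C\subset X$ be the strict transform of the orbit closure $\overline C=\overline{\{y=y_0\}}$. We will see that
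\[C^2=w-\theta.\]

\begin{defi}
A {\em solution of degree $n>0$} is an element $g=\sum_i g_ix^i\in R_n$ with $g_0=1$ and $v(g)\geq n$.
\end{defi}

A solution satisfies $g(x,y_0)=(1-x)^n$. Hence $(-1)^ng_n=f_n/f_n(y_0)$.

\begin{prop}\label{crit}
Let $\theta\geq1$ be rational. If a solution exists, then $X$ is a MDS. Conversely, if $w\leq\theta$ and $X$ is a MDS, then there is a solution of degree $u$.
\end{prop}

For ordinary blow-ups of weighted projective planes this goes back to \cite{Cut} and \cite[Thm.~1.1]{KN}. The proof is in Section \ref{interp}.

\begin{defi}
The {\em columns} are the $u+1$ summands of $R_u$. Let $c_0\leq c_1\leq\dots\leq c_u$ be their dimensions, sorted increasingly. The {\em threshold} is
\[\tau=\max_{1\leq i\leq u}\frac{i}{c_i}\quad\text{if }c_0>0,\qquad\qquad\tau=\infty\quad\text{if }c_0=0.\]
\end{defi}

\begin{defi}
For $k\geq0$ let $\pi(k)$ be the number of integers $i\neq0$ with $\delta_i<k$. The {\em minimal degree} $d'$ is $0$ if $\pi(0)>0$. Otherwise $d'$ is the least $k\geq1$ with $\pi(k)\geq\fl{\theta k}$, and $d'=\infty$ if there is no such $k$.
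\end{defi}

For $r=1$, $\theta=1$ and $w<1$ this is the minimal degree of \cite{He}, except that He writes $0$ for our $\infty$.

\begin{theorem}\label{main}
There is a finite set $Z\subset\CC$, empty if $r=1$, such that the following hold for every rational $\theta\geq1$.
\begin{enumerate}
\item If $\theta\geq\tau$, then $X$ is a MDS for every $y_0$.
\item If $w\leq\theta<\tau$ and $y_0\notin Z$, then $X$ is not a MDS.
\item We have $\theta\geq\tau$ if and only if either $d'=\infty$, or $0<d'<\infty$ and $\fl{\theta d'}\sigma_j\in\Z$ for all $j$.
\end{enumerate}
\end{theorem}

So if $C^2\leq0$ and $y_0\notin Z$, then $X$ is a MDS if and only if $\theta\geq\tau$. On the finitely many remaining orbits, Proposition \ref{crit} decides the question by one system of linear equations. For ordinary blow-ups we get the following.

\begin{corollary}\label{ordinary}
Let $\theta=1$, $w\leq1$ and $y_0\notin Z$. The following are equivalent:
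\begin{enumerate}
\item $X$ is a MDS;
\item $c_0>0$ and $c_i\geq i$ for all $i$;
\item $d'=\infty$, or $d'$ is a positive multiple of $u$.
\end{enumerate}
\end{corollary}

For $r=1$ and $w<1$, condition (2) is EMU. In this case Corollary \ref{ordinary} is the theorem of Inagawa and Kurano, and it gives the MDS assertions of \cite[Thms.~2.6 and 2.13, Conj.~2.10]{He}. The next corollary extends \cite[Thm.~2.5(2), Cor.~2.16(1)]{He}.

\begin{corollary}\label{width}
Let $\theta=1$ and $w<1$. If $d'$ is finite, then $d'<rw/(1-w)$. If $w\leq1/(r+1)$, then $X$ is a MDS for every $y_0$. For each $r$, the constant $1/(r+1)$ is optimal.
\end{corollary}

The same threshold governs irrational weights. Compare \cite{AHKSW} for $\theta=\infty$.

\begin{corollary}\label{irr}
Let $\theta>\max(1,w)$ be irrational and let $y_0\notin Z$. The semigroup
\[\Gamma=\{(n,i,j)\in\Z_{\geq0}^3\mid v(g)=i+\theta j\text{ for some }g\in R_n\}\]
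is finitely generated if and only if $\theta\geq\tau$.
\end{corollary}

Theorem \ref{main} and its corollaries are proved in Section \ref{proofs}.

\begin{remark}
We do not decide the case $\theta<\min(w,\tau)$, which includes the general problem for toric surfaces of width $w>1$. There $C^2>0$, and our argument only shows that for $y_0\notin Z$ every curve on $X$ meets $C$. See \cite{GGK} for other negative curves which appear in that range.
\end{remark}

\section{The Interpolation Problem}\label{interp}

We use the correspondence of Ilten and S\"u\ss{} \cite[Thm.~3.2]{IS} between polarized varieties with a torus action of complexity one and divisorial polytopes. For $n$ sufficiently divisible,
\[\Psi(i)=-\sum_j i\sigma_j[a_j]+\min\bigl(is_3,\;ns_2+(i-n)s_1\bigr)[\infty],\qquad i\in[0,n],\]
is a divisorial polytope on $\PP^1$, and $H^0(\PP^1,\Psi(i))=A_i\cap f_nA_{i-n}$. So $S$ is a normal projective surface with an ample $\Q$-Cartier divisor $H$ such that $R_n=H^0(S,nH)$ for these $n$. Since $\deg\Psi$ vanishes at both ends, all general orbits close up at the same two fixed points. A section $\sum g_ix^i$ vanishes at the first if and only if $g_0=0$, and at the second if and only if $g_n=0$.

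The surface $S$ contains $U=\CC^*\times(\CC\setminus\{a_1,\dots,a_r\})$. The complement consists of $r+2$ curves, one for each linear piece of a coefficient of $\Psi$. Since $\Cl(U)=0$ and $\mathcal O(U)^*/\CC^*$ has rank $r+1$, we get $\Cl(S)_\Q=\Q H$. For an arbitrary divisorial polytope on $\PP^1$ over an interval, the same count shows that the rank of the class group is the number of break points of the coefficients plus the number of curves of fixed points. So if the rank is one and there is no fixed curve, exactly one coefficient has a break. Moving its point to $\infty$ and normalizing $\Psi(0)=0$, we arrive at the form above.

A general section in $R_n$ has $n$ zeros on $\overline C$, so $H\cdot\overline C=1$. From $\dim R_n=n^2/(2w)+O(n)$ we get $H^2=1/w$. Hence $\overline C\equiv wH$ and $\overline C^2=w$.

Let $E\subset X$ be the exceptional curve, and write $H$ also for its pullback. The surface $X$ is $\Q$-factorial, $E^2=-1/(pq)$, and $H,E$ form a basis of $\Pic(X)_\Q=N^1(X)_\Q$. We have $C\equiv wH-qE$. The strict transform $D_g$ of the divisor of $g\in R_n$ has class $nH-p\,v(g)E$. Therefore
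\begin{equation}\label{numbers}
C^2=w-\theta,\qquad D_g\cdot C=n-v(g).
\end{equation}

From now on $t$ denotes a nonzero constant multiple of $y-y_0$, and we regard the $A_i$ as subspaces of $\CC[[t]]$.

\begin{proof}[Proof of Proposition \ref{crit}]
Let $g$ be a solution. Replacing it by a power, we may assume that its degree is sufficiently divisible. As $g$ does not vanish on $\overline C$, \eqref{numbers} shows that $D_g$ is disjoint from $C$. Let $D$ be a component of $D_g$. By the Hodge index theorem we can write $\{C,D\}=\{B,B'\}$ with $B^2\leq0\leq B'^2$. Then $B'$ is nef and orthogonal to $B$, so $H$ and $B'$ span the nef cone.

Write $B'\sim_\Q\alpha B+\beta H$. From $B'^2=\beta H\cdot B'$ we get $\beta\geq0$. Then $\alpha>0$: this follows from $B'\cdot B=0$ if $\beta>0$, and is clear if $\beta=0$. Since $H$ is semiample, the stable base locus of $B'$ lies in $B\cap B'=\emptyset$. So $X$ is a MDS.

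Conversely, let $w\leq\theta$ and let $X$ be a MDS. The nonzero class $C+(\theta-w)H$ is nef and orthogonal to $C$. It is semiample, so some curve $D$ is disjoint from $C$. A multiple of $D$ equals $D_g$ for some $g\in R_n$. Now $g_0\neq0$, because $D$ avoids the fixed points on $C$, and $v(g)=n$ by \eqref{numbers}. After scaling, $g$ is a solution.

It remains to lower the degree to $u$. We have $g/(1-x)^n=1+\sum_{k\geq1}h_kt^k$, where $h_k$ is a polynomial of degree $\leq\theta k$ in $1/(1-x)$. The power of this series with exponent $u/n$ has the same form. Put
\[G=(1-x)^u\bigl(g/(1-x)^n\bigr)^{u/n},\qquad J=\fl{u/\theta}.\]
The truncation $G'$ of $G$ modulo $t^{J+1}$ is a polynomial of degree $\leq u$ in $x$, and $v(G')\geq u$. In $\CC[[x,t]]$ we have $G=g^{u/n}$, whose coefficient of $x^i$ lies in $A_i$. In $x^u\CC[[x^{-1},t]]$ we have
\[G=(-x)^u\frac{f_u}{f_u(y_0)}\Bigl(\sum_{i=0}^n\frac{g_{n-i}}{g_n}x^{-i}\Bigr)^{u/n},\]
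whose coefficient of $x^i$ lies in $f_uA_{i-u}$. One of the spaces $A_i$ and $f_uA_{i-u}$ contains the other. So the coefficient of $x^i$ in $G'$ is congruent modulo $t^{J+1}$ to an element of their intersection. Replacing each coefficient by such an element gives a solution of degree $u$, since $v(t^{J+1})>u$.
\end{proof}

\begin{remark}\label{parabolic}
A rational $\CC^*$-surface of Picard number one with a curve of fixed points corresponds to a linear $\Psi$. Then $R_n=\bigoplus_{i=0}^nx^iA_i$ and $w=1/(s_3-s_2)$. The first three paragraphs of the proof above apply without change. If $A_1\neq0$, then the powers of $1-xf_1/f_1(y_0)$ are solutions. Conversely, a solution has $g_1(y_0)=-n\neq0$. So for $w\leq\theta$, the blow-up is a MDS if and only if $A_1\neq0$.
\end{remark}

In the next two lemmas, and in Sections \ref{mindeg} and \ref{higher}, $\theta\geq1$ is any real number. The first lemma constructs curves. It is a weighted form of the column reduction in \cite{He} and \cite[Prop.~4.6]{KN}.

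\begin{lemma}\label{construct}
For $0\leq i\leq n$ let $W_i=\varphi_i\cdot\CC[t]_{<m_i}$, where $\varphi_i\in\CC[[t]]$ is a unit and $m_i\geq1$. Suppose that
\[\#\{i\mid m_i\leq k\}\leq\fl{\theta k}+1\qquad\text{for all }k\geq1.\]
Then there is $g=\sum g_ix^i$ with $g_i\in W_i$, $g|_{t=0}=(1-x)^n$ and $v(g)\geq n$.
\end{lemma}

\begin{proof}
We choose polynomials $P_0=1,P_1,P_2,\dots$ with $\deg P_k\leq\theta k$ such that $G_i=\sum_kP_k(i)t^k$ lies in $W_i$ for each $i$. This means that the coefficient of $t^k$ in $G_i/\varphi_i$ vanishes whenever $k\geq m_i$. Given $P_0,\dots,P_{k-1}$, this prescribes $P_k(i)$ for the $i$ with $m_i\leq k$. By the hypothesis, Lagrange interpolation provides $P_k$.

Put $g=\sum_i(-1)^i\binom niG_ix^i$. Its coefficient of $t^k$ is $P_k(x\partial_x)(1-x)^n$, which vanishes to order at least $n-\theta k$ at $x=1$.
\end{proof}

The second lemma passes from a curve to a linear problem.

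\begin{lemma}\label{powers}
Let $g=\sum_{i=0}^ng_ix^i\in\CC[[t]][x]$ satisfy $g_0=1$ and $v(g)\geq n>0$. There is a series $F(z,t)=n+\sum_{k\geq1}P_k(z)t^k$, with $P_k$ a polynomial of degree $\leq\theta k$, such that
\[F(0,t)=n,\qquad \partial_zF(0,t)=\log\bigl((-1)^ng_n\bigr),\]
\begin{equation}\label{newton}
\sum_{i\geq1}F(i,t)\frac{x^i}{i}=-\log\sum_{i=0}^n g_ix^i,\qquad
\sum_{i\geq1}F(-i,t)\frac{x^i}{i}=-\log\sum_{i=0}^n\frac{g_{n-i}}{g_n}x^i.
\end{equation}
\end{lemma}

\begin{proof}
We have $g|_{t=0}=(1-x)^n$, so $g_n$ is a unit. Write $g=\prod_{l=1}^n(1-\rho_lx)$ with Puiseux series $\rho_l$. In the expansion $g/g_n=\sum_ib_i(x-1)^{n-i}$ we have $\ord_tb_i\geq i/\theta$. By the Newton polygon, $\ord_t(\rho_l^{-1}-1)\geq1/\theta$, and so $\ord_t\log\rho_l\geq1/\theta$. Put
\[F(z,t)=\sum_{l=1}^n\exp(z\log\rho_l).\]
The coefficient of $z^m$ has order at least $m/\theta$ in $t$. It is symmetric in the $\rho_l$, so it lies in $\CC[[t]]$. Thus $F$ has the stated form. The identities follow from $F(i,t)=\sum_l\rho_l^i$ for $i\in\Z$ and $\prod_l\rho_l=(-1)^ng_n$.
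\end{proof}

If $g$ is a solution, then $g_i\in A_i$ and $g_{n-i}/g_n\in A_{-i}$. Since $A_iA_{i'}\subseteq A_{i+i'}$ for indices of equal sign, the series $F$ satisfies
\begin{equation}\label{hermite}
F(0,t)=n,\qquad\partial_zF(0,t)=n\sum_j\sigma_j\log\frac{y-a_j}{y_0-a_j},\qquad F(i,t)\in A_i\quad(i\neq0).
\end{equation}

\section{The Minimal Degree}\label{mindeg}

By superadditivity, $d'>0$ if and only if $\delta_1\geq0$ and $\delta_{-1}\geq0$. In that case the sequences $(\delta_i)_{i\geq0}$ and $(\delta_{-i})_{i\geq0}$ are non-negative and non-decreasing.

\begin{lemma}\label{tau}
We have $\theta\geq\tau$ if and only if $u\leq\theta d'$. If this holds, then a solution exists for every $y_0$.
\end{lemma}

\begin{proof}
If $d'=0$, then the column of $x$ or of $x^{u-1}$ is zero, and both inequalities fail. Let $d'>0$. Then no column is zero. The inequality $\theta\geq\tau$ says that for each $k\geq1$, at most $\fl{\theta k}+1$ columns have dimension $\leq k$. In that case Lemma \ref{construct} gives a solution of degree $u$.

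The column of $x^i$ has dimension $\leq k$ if and only if $\delta_i<k$ or $\delta_{i-u}<k$. These conditions define an initial and a final segment of $\{0,\dots,u\}$, whose union has $\min(u+1,\pi(k)+2)$ elements. So $\theta\geq\tau$ if and only if $u\leq\theta k$ for every $k\geq1$ with $\pi(k)\geq\fl{\theta k}$. This is the inequality $u\leq\theta d'$.
\end{proof}

\begin{prop}\label{small}
If $d'=0$, there is no solution. If $d'=1$ and $\fl\theta\sigma_j\notin\Z$ for some $j$, then a solution can exist only if $y_0$ lies in a set of at most $r-1$ points, which depends on $\theta$ only through $\fl\theta$.
\end{prop}

\begin{proof}
Suppose that there is a solution of degree $n$, and take $F$ as in \eqref{hermite}, with $t=y-y_0$. Then $F(\pm1,t)$ is a nonzero element of $A_{\pm1}$, so $d'>0$.

Let $d'=1$ and $e=\fl\theta$. Since $\pi(1)\geq e$, there are $M,N\geq0$ with $M+N=e$ and $\delta_i=0$ for $-N\leq i\leq M$. For these $i$, the space $A_i$ is spanned by $f_1^i$ if $i>0$ and by $f_{-1}^{-i}$ if $i<0$. As $P_1(0)=0$, the quotient $Q(z)=P_1(z)/(nz)$ is a polynomial of degree $<e$. By \eqref{hermite}, it takes the values
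\[Q_+=\sum_j\frac{\cl{\sigma_j}}{y_0-a_j},\qquad Q_0=\sum_j\frac{\sigma_j}{y_0-a_j},\qquad Q_-=\sum_j\frac{\fl{\sigma_j}}{y_0-a_j}\]
at $1,\dots,M$, at $0$, and at $-1,\dots,-N$ respectively. Its $e$-th difference vanishes:
\[0=\sum_{i=-N}^M(-1)^i\binom e{N+i}Q(i)=\binom eN\Bigl(Q_0-\frac MeQ_+-\frac NeQ_-\Bigr).\]
Here we used $\sum_{l=0}^m(-1)^l\binom el=(-1)^m\binom{e-1}m$. Hence
\[\sum_j\frac{e\sigma_j-M\cl{\sigma_j}-N\fl{\sigma_j}}{y_0-a_j}=0.\]
One of the numerators is nonzero, so this equation has at most $r-1$ roots.
\end{proof}

When the minimal degree is at least two, the numbers $\delta_i$ have a symmetry.

\begin{lemma}\label{structure}
Suppose that $2\leq d'<\infty$, and put $e=\fl{\theta d'}$. Let $M$ and $N$ be the numbers of positive and of negative $i$ with $\delta_i<d'$. Then:
\begin{enumerate}
\item $\pi(k)=\fl{\theta k}-1$ for $1\leq k<d'$, and $M+N=e$ with $M,N\geq1$;
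\item $\delta_M=\delta_{-N}=d'-1$;
\item for each $\sigma\in\{\sigma_1,\dots,\sigma_r\}$,
\begin{align*}
\cl{i\sigma}+\cl{(M-i)\sigma}&=\cl{M\sigma}\qquad(0\leq i\leq M),\\
\fl{i\sigma}+\fl{(N-i)\sigma}&=\fl{N\sigma}\qquad(0\leq i\leq N).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu(k)=\min\{i\geq0\mid\delta_i\geq k\}$ and $\nu(k)=\min\{i\geq0\mid\delta_{-i}\geq k\}$. These functions are subadditive, so $\eta(k)=\fl{\theta k}-\mu(k)-\nu(k)$ is superadditive. For $k\geq1$ we have $\pi(k)=\mu(k)+\nu(k)-2$. Thus $d'$ is the least $k\geq1$ with $\eta(k)\leq-2$. For $0<k<d'$ it follows that
\[-2\geq\eta(d')\geq\eta(k)+\eta(d'-k)\geq-2.\]
So $\eta(k)=-1$ and $\eta(d')=-2$. Moreover equality holds for each of the three terms of $\eta$. In particular
\[\mu(k)+\mu(d'-k)=\mu(d')=M+1\qquad(0\leq k\leq d'),\]
and likewise for $\nu$ and $N$. Taking $k=1$ gives $M,N\geq1$. This proves (1).

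Let $0\leq i\leq M$ and $k=\delta_i+1\leq d'$. Then $\mu(k)\geq i+1$, so $\mu(d'-k)\leq M-i$, that is, $\delta_{M-i}\geq d'-k$. Therefore
\[d'-1\leq\delta_i+\delta_{M-i}\leq\delta_M\leq d'-1.\]
Now $\delta_i$ is the sum of the superadditive functions $\fl{is_3}$ and $-\cl{i\sigma_j}$, so equality holds for each of them. This proves (2) and (3) for $M$. The argument for $N$ is the same, with $-\cl{-i\sigma}=\fl{i\sigma}$.
\end{proof}

\section{Examples from Weighted Projective Planes and $\CC^*$-Surfaces}

Let $a,b,c$ be pairwise coprime, and let $a\alpha+b\beta=c\gamma$ with positive integers $\alpha,\beta,\gamma$ having no common factor. By \cite[Prop.~5.1]{He}, this relation presents $\PP(a,b,c)$ as a surface $S$ with $r=1$, $u=\gamma$ and $w=c\gamma^2/(ab)$. The results of \cite{He,IK} require $w<1$. Theorem \ref{main} applies to every relation, and decides all weights with $\theta\geq\max(1,w)$.

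\begin{example}\label{ex125}
Let $b$ be odd. The slopes $0$, $2/(b+2)$, $1$ give $\PP(1,2,b)$, with $u=b+2$ and $w=(b+2)^2/(2b)$. The triangle of $R_u$ has vertices $(0,0)$, $(2,2)$ and $(b+2,2)$. The columns with $2\leq i\leq(b+1)/2$ contain two lattice points, and the other $(b+7)/2$ columns contain one. So $\tau=(b+5)/2$, which exceeds $w$ when $b\geq5$. For instance, the weighted blow-up of $\PP(1,2,5)$ is a MDS for $\theta\geq5$, and it is not a MDS for $49/10\leq\theta<5$.
\end{example}

\begin{example}\label{jump}
The set $Z$ cannot be omitted from Theorem \ref{main}. Take $r=2$, $a_1=1$, $a_2=-1$, $\sigma_1=\sigma_2=1/2$, $s_1=-3$, $s_3=5/2$ and $\theta=1$. Then $w=11/12$ and $u=2$. The space $R_2$ has the basis $1$, $x(y^2-1)$, $x^2(y^2-1)$, so $\tau=2$. The only candidate for a solution of degree $2$ is
\[g=1+(x^2-2x)\frac{y^2-1}{y_0^2-1}.\]
It has a double point at $P$ if and only if $y_0=0$. By Proposition \ref{crit}, the ordinary blow-up at $(1,y_0)$ is a MDS for $y_0=0$, and for no other $y_0\neq\pm1$.
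\end{example}

\section{The Obstruction when the Minimal Degree $d'\geq2$}\label{higher}

Throughout this section $2\leq d'<\infty$, and $e,M,N$ are as in Lemma \ref{structure}. Let $I=\{-N,\dots,M\}\setminus\{0\}$.

\subsection{A Hermite problem}
Consider any family $V$ of spaces $V_i=\varphi_i\cdot\CC[t]_{\leq\delta_i}$ for $i\in I$, with $\varphi_i\in1+t\CC[[t]]$. Let $\alpha\in\CC$ and $\lambda\in t\CC[[t]]$. For a series $F=\alpha+\sum_{k\geq1}P_k(z)t^k$ with $\deg P_k\leq\theta k$, consider the conditions
\begin{equation}\tag{$H_k$}
F(0,t)=\alpha,\qquad\partial_zF(0,t)=\lambda,\qquad F(i,t)\in V_i\quad(i\in I)\qquad\text{modulo }t^{k+1}.
\end{equation}
The condition $(H_0)$ always holds. Let $1\leq k\leq d'$ and assume $(H_{k-1})$. Then $(H_k)$ prescribes $P_k(0)$, $P_k'(0)$, and the values $P_k(i)$ at the $\pi(k)$ indices $i\in I$ with $\delta_i<k$.

For $k<d'$ these are $\fl{\theta k}+1$ conditions, by Lemma \ref{structure}(1). So they determine $P_1,\dots,P_{d'-1}$ uniquely. For $k=d'$ there are $e+2$ conditions, and they are met by a unique polynomial of degree $\leq e+1$. We define
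\[\Ob_V(\alpha,\lambda)\]
to be its coefficient of $z^{e+1}$. Thus $(H_{d'})$ can be satisfied if and only if $\Ob_V(\alpha,\lambda)=0$. The interpolation nodes do not depend on the $\varphi_i$. So the recursion shows that $\Ob_V(\alpha,\lambda)$ is linear in $(\alpha,\lambda)$, and is a polynomial in $\alpha$ and finitely many Taylor coefficients of $\lambda$ and the $\varphi_i$.

\subsection{The monomial case}
Fix $j$, and put $\sigma=\sigma_j$ and $Y=1+t$. For $i\in\Z$ let
\begin{equation}\label{model}
V_i=Y^{\cl{i\sigma}}\CC[t]_{\leq\delta_i}=\bigl\langle Y^l\bigm|\cl{i\sigma}\leq l\leq\cl{i\sigma}+\delta_i\bigr\rangle.
\end{equation}
On each half-line the function $\cl{i\sigma}$ is subadditive and $\cl{i\sigma}+\delta_i$ is superadditive. So $V_iV_{i'}\subseteq V_{i+i'}$ for indices of equal sign. Define a linear form on $\CC^2$ by
\[\ob(\alpha,\beta)=\Ob_V(\alpha,\beta\log Y).\]

\begin{prop}\label{key}
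Let $b=\cl{M\sigma}+\fl{N\sigma}$. If $\ob(1,\sigma)=0$, then $e\sigma=b$.
\end{prop}

\begin{proof}
Let $K$ be the denominator of $\sigma$. Suppose first that $K\leq\min(M,N)$. By Lemma \ref{structure}(3), the non-negative function $\cl{i\sigma}-i\sigma$ on $\{0,\dots,M\}$ is largest at $i=M$. This set contains all residues modulo $K$, so $\cl{M\sigma}-M\sigma=1-1/K$. In the same way $N\sigma-\fl{N\sigma}=1-1/K$. Hence $e\sigma=b$.

Now let $K>\min(M,N)$. The substitution $z\mapsto-z$ exchanges $V_i$ with $V_{-i}$ and $M$ with $N$, and it changes the signs of $\sigma$, $\beta$ and $b$. So we may assume $K>M$. We show that $\ob$ vanishes at $(e,b)$ and is not identically zero. Its kernel is then the line through $(e,b)$, which proves the proposition.

\vskip .5em
{\bf Step I: $\ob(e,b)=0$.} By Lemma \ref{structure}(2) we have $V_M=Y^bV_{-N}$. So we can define
\[W_i=V_i\quad(0\leq i\leq M),\qquad W_i=Y^bV_{i-e}\quad(M\leq i\leq e).\]
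For $1\leq k<d'$, at most $\pi(k)+2=\fl{\theta k}+1$ of these spaces have dimension $\leq k$. For $k\geq d'$, the total number of spaces is $e+1\leq\fl{\theta k}+1$. Lemma \ref{construct} gives $g$ with $v(g)\geq e$, $g_0=1$, $g_e=(-1)^eY^b$, and
\[g_i\in V_i\quad(1\leq i\leq M),\qquad g_{e-i}/g_e\in V_{-i}\quad(1\leq i\leq N).\]
Let $F$ be the series of Lemma \ref{powers}. By \eqref{newton}, $F(i,t)\in V_i$ for all $i\in I$. So $F$ satisfies $(H_{d'})$ for $(e,b\log Y)$.

\vskip .5em
{\bf Step II: $\ob(M,m)\neq0$ for $m=\fl{M\sigma}$.} Since $K>M$, none of $\sigma,2\sigma,\dots,M\sigma$ is an integer. For $0<i<M$, Lemma \ref{structure}(3) therefore gives
\[m+\cl{(i-M)\sigma}=\fl{M\sigma}-\fl{(M-i)\sigma}=\cl{M\sigma}-\cl{(M-i)\sigma}=\cl{i\sigma}.\]
So $V_i$ and $Y^mV_{i-M}$ begin with the same power of $Y$. Put $W_0=\CC$, $W_M=\CC Y^m$, and
\[W_i=V_i\cap Y^mV_{i-M}=Y^{\cl{i\sigma}}\CC[t]_{\leq\min(\delta_i,\delta_{i-M})}\qquad(0<i<M).\]
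The hypothesis of Lemma \ref{construct} holds by the same count as in Step I. We obtain $g$ with $v(g)\geq M$, $g_i\in W_i$, $g_0=1$ and $g_M=(-1)^MY^m$. Let $F$ be its series from Lemma \ref{powers}.

We have $g_{M-i}/g_M\in V_{-i}$ for $1\leq i\leq M$; for $i=M$ this holds because $\cl{-M\sigma}=-m$. So $F(i,t)\in V_i$ for all $i<0$. On the positive side, \eqref{newton} gives
\[F(i,t)\in V_i\quad(0<i<M),\qquad F(M,t)+M(-1)^MY^m\in V_M.\]
The space $V_M$ is spanned by $Y^{m+1},\dots,Y^{m+d'}$. It maps onto $\CC[t]/(t^{d'})$, but $Y^m,\dots,Y^{m+d'}$ are linearly independent modulo $t^{d'+1}$. Hence, for the data $(M,m\log Y)$, the series $F$ satisfies $(H_{d'-1})$ and every condition of $(H_{d'})$ except the one at $i=M$, which fails.

Subtract $P_{d'}$ from the interpolating polynomial which defines $\ob(M,m)$. The difference is nonzero and has $e+1$ zeros, counted with multiplicity. So it has degree $e+1$. Since $\deg P_{d'}\leq e$, we conclude that $\ob(M,m)\neq0$.
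\end{proof}

\begin{remark}
For the triangles with $d'=5$ in \cite[Thm.~2.14]{He} we have $M=3$, $N=2$ and $b=2$. So Proposition \ref{key} recovers the condition $5s_2\neq2$, which He obtains from a determinant.
\end{remark}

\subsection{Moving the point to a multiple orbit}

\begin{prop}\label{large}
Suppose that $2\leq d'<\infty$ and that $\fl{\theta d'}\sigma_j\notin\Z$ for some $j$. Then a solution can exist only if $y_0$ lies in a finite set. This set is empty if $r=1$, and it depends on $\theta$ only through the sequence $\fl\theta,\fl{2\theta},\dots,\fl{d'\theta}$.
\end{prop}

\begin{proof}
Write $y_0=a_j+\varepsilon$ and choose the parameter $t=(y-y_0)/\varepsilon$. Put $Y_l=(y-a_l)/(y_0-a_l)$. Then
\[Y_j=1+t,\qquad Y_l=1+\frac{\varepsilon t}{a_j-a_l+\varepsilon}\quad(l\neq j).\]
We have $A_i=\varphi_i\cdot\CC[t]_{\leq\delta_i}$ with $\varphi_i=\prod_lY_l^{\cl{i\sigma_l}}$. Consider
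\[\Omega(\varepsilon)=\Ob_A\Bigl(1,\sum_l\sigma_l\log Y_l\Bigr).\]
By \eqref{hermite} and linearity, the existence of a solution forces $\Omega(\varepsilon)=0$.

The Taylor coefficients of the $\varphi_i$ and of the $\log Y_l$ are rational functions of $\varepsilon$ which are regular at $0$. So the same is true of $\Omega$. At $\varepsilon=0$ we have $Y_l=1$ for $l\neq j$, and the $A_i$ become the spaces \eqref{model}. Thus $\Omega(0)=\ob(1,\sigma_j)$, which is nonzero by Proposition \ref{key}. So $\Omega$ has finitely many zeros. If $r=1$, it is a nonzero constant. Finally, the definition of $\Omega$ involves $\theta$ only through the stated sequence.
\end{proof}

\section{Proof of Theorem \ref{main} and its Corollaries}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta\geq1$ be real. Call $(*)$ the condition in part (3): either $d'=\infty$, or $0<d'<\infty$ and $u$ divides $\fl{\theta d'}$.

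If $(*)$ holds, then $u\leq\theta d'$. By Lemma \ref{tau}, $\theta\geq\tau$ and a solution exists for every $y_0$. If $(*)$ fails, then Propositions \ref{small} and \ref{large} give a finite set $Z_\theta$, empty for $r=1$, such that there is no solution for $y_0\notin Z_\theta$. By Lemma \ref{tau} we must then have $\theta<\tau$ and $\theta d'<u$. This proves (3).

For $d'=0$ the set $Z_\theta$ is empty. Otherwise it depends only on the strictly increasing sequence $\fl\theta,\dots,\fl{d'\theta}$ of positive integers less than $u$. There are finitely many such sequences, so the union $Z$ of all the $Z_\theta$ is finite. We have shown:
\begin{equation}\label{final}
\text{for real $\theta\geq1$ and $y_0\notin Z$, a solution exists if and only if $\theta\geq\tau$.}
\end{equation}
Parts (1) and (2) follow from Lemma \ref{tau}, \eqref{final} and Proposition \ref{crit}.
\end{proof}

Corollary \ref{ordinary} is the case $\theta=1$.

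\begin{proof}[Proof of Corollary \ref{width}]
The definition of $\delta_i$ involves $r+1$ roundings. So for $i>0$ we have $\delta_i>i(s_3-s_2)-r-1$, and $\delta_i\leq k-1$ implies $i<(k+r)/(s_3-s_2)$. Adding the analogous bound for $i<0$, we get
\[\pi(k)<w(k+r)\qquad(k\geq0).\]
If $d'$ is finite, then $d'\leq\pi(d')<w(d'+r)$, which is the first claim. If $w\leq1/(r+1)$, then $\pi(0)=0$ and $\pi(k)<k$ for all $k\geq1$. So $d'=\infty$, and $X$ is a MDS.

For optimality, let $h$ be a large integer, and take $\sigma_1=\dots=\sigma_r=1/h$, $s_3=r+1-1/h$ and $s_1=-h$. Then $\delta_1=0$, so $d'\leq1<h=u$. The width tends to $1/(r+1)$ as $h\to\infty$. By Corollary \ref{ordinary}, the blow-up at a general point is not a MDS.
\end{proof}

\begin{proof}[Proof of Corollary \ref{irr}]
We claim that $\Gamma$ lies in the cone $T=\{(n,i,j)\mid i,j\geq0,\ i+wj\leq n\}$. Let $g\in R_n$ have $v(g)=i+\theta j$. After taking a power we may assume that $n$ is sufficiently divisible. Write $g=t^kg'$ with $k$ maximal, so that $k\leq j$. The order of $g'(x,y_0)$ at $x=1$ is at most $(nH-k\overline C)\cdot\overline C=n-kw$. Hence $i+\theta(j-k)=v(g')\leq n-kw$. As $\theta>w$, the claim follows.

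The extremal rays of $T$ are spanned by $(1,0,0)$, $(w,0,1)$ and $(1,1,0)$. The semigroup $\Gamma$ meets the first ray because $1\in R_u$. It meets the second because $x^if_it^k\in R_{kw}$ for $i=k/(s_3-s_2)$ and $k$ sufficiently divisible. It meets the third if and only if a solution exists.

If $\Gamma$ meets all three rays, then $\CC[T\cap\Z^3]$ is a finite module over a finitely generated subalgebra of $\CC[\Gamma]$. So $\Gamma$ is finitely generated. Conversely, suppose that $\Gamma$ is finitely generated. It has $\dim R_n=n^2/(2w)+O(n)$ elements with first coordinate $n$, for $u\mid n$, and the slice $n=1$ of $T$ has area $1/(2w)$. So the polyhedral cone spanned by $\Gamma$ is all of $T$, and $\Gamma$ meets the third ray. Now apply \eqref{final}.
\end{proof}

\end{document}
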